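\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stable Bernstein theorem in hyperbolic 4-space]{Stable Bernstein theorem for
one-ended hypersurfaces of mean curvature one in hyperbolic 4-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete hypersurface of constant mean curvature one immersed in
$\HH^4$, with finite index, one end and finite first Betti number, is a horosphere.
If finitely many ends are allowed, each of them is asymptotic to a horosphere, and the
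stable examples with two ends are rotational. The proof rests on a level set
inequality for the spectral scalar curvature.
\end{abstract}

\maketitle

\section{Introduction}

A two-sided hypersurface of constant mean curvature (CMC) is called \textit{stable} if
its second variation form is nonnegative on all compactly supported functions. The
stable Bernstein theorem says that a complete, two-sided, stable minimal hypersurface
is flat in $\RR^3$ (see \cite{dCP,FCS,Pog}) and in $\RR^4$ (see \cite{CL}).

In hyperbolic space $\HH^{n+1}$ the role of the hyperplane is played by the
horosphere, whose mean curvature is $H=n$. Da Silveira \cite{dS} proved that a
complete, noncompact, stable CMC surface in $\HH^3$ with $|H|\geq2$ is a horosphere,
and Chodosh \cite{Cho} asked for the same conclusion in higher dimensions. In $\HH^4$,
Hong \cite{Hong} ruled out $|H|>3$ for hypersurfaces of finite index and finite
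topology; see also the earlier work \cite{Cheng}. Recently it was found that the answer
is negative when nothing is assumed about the topology. Wang \cite{Wang} gave
rotational counterexamples with $H=n$ for all $n\geq3$, and Gaia, Mazzeo and Miranda
\cite{GMM} obtained counterexamples with $H$ near $n$ from convex cocompact quotients.

These works leave open the borderline value $H=3$ in $\HH^4$ for hypersurfaces with
one end, even for those diffeomorphic to $\RR^3$. This is the case which contains the
horosphere, and it is the subject of this paper.

\begin{definition}
A CMC-1 hypersurface is a complete isometric immersion $X:(M^3,g)\to\HH^4$ of a
connected manifold without boundary whose second fundamental form, for a unit normal
$\nu$, is $A=g+\Phi$ with $\operatorname{tr}\Phi=0$. It is stable on an open set $U$
if
\begin{equation}\label{stab}
\int_M|\Phi|^2f^2\leq\int_M|\nabla f|^2\quad\text{for all }f\in C_c^\infty(U),
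\end{equation}
and its index is that of $-\Delta-|\Phi|^2$. It is of finite type if $M$ has finitely
many ends and $b_1(M)=\dim H_1(M;\RR)<\infty$.
\end{definition}

Here is our main theorem. It assumes neither embeddedness, nor properness, nor any
bound on the volume growth.

\begin{theorem}\label{main}
A CMC-1 hypersurface of $\HH^4$ with finite index, one end and $b_1(M)<\infty$ is a
horosphere. In particular, a stable CMC-1 hypersurface diffeomorphic to $\RR^3$ is a
horosphere.
\end{theorem}

Together with \cite{Hong} (see also Remark \ref{rem hong}), this gives a positive
answer to Chodosh's question in $\HH^4$ for one-ended hypersurfaces of finite type.

\begin{remark}\label{examples}
The assumptions on the ends, the index and the dimension are all needed.
\begin{enumerate}[(a)]
\item The rotational CMC-1 hypersurfaces $\RR\times\mathbb S^2$, or catenoid cousins,
have $g=d\tau^2+r(\tau)^2g_{\mathbb S^2}$ with $r'^2=1-2c/r-c^2/r^4$ and
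$|\Phi|^2=6c^2/r^6$. Hence $(\Delta+|\Phi|^2)r^{-1}=cr^{-7}(4c-r^3)$. For $c\geq1$
this is negative, as $r>2c$, and the hypersurface is stable (cf. \cite{Wang}).
\item The tube $\mathbb S^1\times\HH^2$ with principal curvatures
$2,\frac12,\frac12$ is CMC-1, has one end and has $b_1=1$.
\item The tube $\mathbb S^3\times\HH^4\subset\HH^8$ with principal curvatures
$\frac43$ and $\frac34$ has $H=7$, has one end and is simply connected. It is stable,
since $|A|^2-7=\frac7{12}$ and the bottom of its spectrum is $\frac{63}{64}$.
\end{enumerate}
We do not know whether $b_1(M)<\infty$ can be dropped.
\end{remark}

Theorem \ref{main} comes from a description of the ends, for which we use the upper
half-space model $z^{-2}(|dx|^2+dz^2)$, $x\in\RR^3$, $z>0$.

\begin{definition}
An end is called horospherical if, in some upper half-space coordinates and outside a
compact set, $X$ maps it diffeomorphically onto a graph $z=v(x)$, $|x|\geq\rho_0$,
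with
\begin{equation}\label{asymp}
|v-v_\infty|+|x||Dv|+|x|^2|D^2v|=O(|x|^{-1})
\end{equation}
for a constant $v_\infty>0$. The point $\infty$ of these coordinates is called the
limit point of the end.
\end{definition}

\begin{theorem}\label{ends}
For a CMC-1 hypersurface of $\HH^4$ of finite type, the following are equivalent:
\begin{enumerate}[(a)]
\item the index is finite;
\item every end is horospherical;
\item $\int_M|\Phi|^3<\infty$.
\end{enumerate}
\end{theorem}

The equivalence of finite index and finite total curvature is due to do Carmo and da
Silveira \cite{dCdS} for CMC-1 surfaces in $\HH^3$. For minimal hypersurfaces of
$\RR^3$ and $\RR^4$, see \cite{FC,CL}. As a further consequence, the stable examples
of finite type with two ends are catenoid cousins.

\begin{theorem}\label{two}
A stable CMC-1 hypersurface of $\HH^4$ of finite type is invariant under every
one-parameter group of rotations which fixes the limit points of its ends. If it has
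two ends, then the two limit points are distinct, and it is invariant under the group
$SO(3)$ of rotations about the geodesic joining them.
\end{theorem}

For properly embedded hypersurfaces whose asymptotic boundary is assumed to be one or
two points, the conclusions of Theorems \ref{main} and \ref{two} go back to
\cite{dCL,LR}.

Our starting point is an idea of Chai, Chen and Pyo \cite[Proposition 2.3]{CCP}. In
the level set inequality of \cite{Stern,HKK}, they apply the refined Kato inequality to
the Hessian term and spend part of it on the spectral scalar curvature
$-\gamma u^{-1}\Delta u+\frac12R_g$, with the square root of the length of the gradient
as the test function. A gradient term with coefficient $6-2\gamma$ is left over. Earlier
forms of this device appear in \cite{HKKZ2} and in the work of Chodosh and Li
\cite{CL}, which builds on \cite{MW}. A CMC-1 hypersurface has $R_g=-|\Phi|^2$, so
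its spectral scalar curvature vanishes when $\gamma=\frac12$ and $u$ is a positive
Jacobi field.

In $\RR^4$ one concludes with the Simons inequality \cite{CL}. In $\HH^4$ that
inequality has an extra cubic term of no fixed sign, and we use the leftover term
instead. It bounds the Euclidean Willmore energy of the level sets. This allows us to
find a Busemann function of slow growth on each end, and stability then forces the end
to approach one of its horospheres.

The remaining sections are arranged as follows. Section \ref{sec int} contains the
integral inequality. In Section \ref{sec osc} we use it to locate the limit point of an
end. Theorems \ref{main}, \ref{ends} and \ref{two} are proved in Section
\ref{sec main}.

\section{The harmonic function of an end and an integral inequality}\label{sec int}

We view $\HH^4$ as the future unit hyperboloid in $\RR^{4,1}$, with $d\nu=A$. For a
future null vector $\xi$ we define on $M$
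\[
V=V_\xi=-\langle X,\xi\rangle>0,\qquad w=w_\xi=-\langle X-\nu,\xi\rangle .
\]
There are upper half-space coordinates, said to be adapted to $\xi$, in which $V=1/z$.
Since $\partial_\nu\log V=1-w/V$, the vertical component of the Euclidean unit normal
in the direction of $\nu$ is $w/V-1$.

\begin{lemma}
We have
\begin{equation}\label{id1}
\Delta V=3w,\quad|\nabla V|^2=w(2V-w),\quad\nabla w=-\Phi(\nabla V),\quad
\Delta w=|\Phi|^2(V-w).
\end{equation}
In particular $0\leq w\leq2V$, $|\nabla\log V|^2\leq\min\{1,2w/V\}$, and
\begin{equation}\label{id2}
\Delta\log V\geq\frac wV,\qquad\Delta V^{-\frac12}=-\tfrac34V^{-\frac52}w^2,\qquad
\Delta V^{-1}=\frac{w(V-2w)}{V^3}.
\end{equation}
For $0<b<1$ and $\varepsilon\geq0$, wherever $w+\varepsilon>0$,
\begin{equation}\label{id3}
\Delta(w+\varepsilon)^b\geq\tfrac b3(w+\varepsilon)^{b-1}|\Phi|^2
\big((4b-1)V-(1+2b)w\big).
\end{equation}
\end{lemma}

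\begin{proof}
From $\nabla^2X=gX-A\nu$ we get $\Delta X=3(X-\nu)$. Also $d(X-\nu)=-\Phi$, and
$\dv\Phi=0$ by the Codazzi equation, so $\Delta(X-\nu)=|\Phi|^2\nu$. Splitting $\xi$
along $X$, $TM$ and $\nu$ gives $0=-V^2+|\nabla V|^2+(V-w)^2$. This proves
\eqref{id1}, and \eqref{id2} follows by the chain rule. As $\Phi$ is traceless,
$|\nabla w|^2\leq\frac23|\Phi|^2w(2V-w)$, which gives \eqref{id3}.
\end{proof}

For a closed surface $\Sigma\subset M$ with mean curvature $H_\Sigma$ in $M$, we set
\[
q=q_\xi=|H_\Sigma|+|\Phi|+(w/V)^{\frac12}.
\]
A subscript $e$ refers to the Euclidean metric of the coordinates adapted to $\xi$.

\begin{lemma}
There is an absolute constant $C_0$ such that for all $\xi$ and all
$f\in C_c^\infty(M)$,
\begin{equation}\label{HS}
\int_M\frac wVf^2\leq8\int_M|\nabla f|^2,\qquad
\Big(\int_Mf^6\Big)^{\frac13}\leq C_0\int_M|\nabla f|^2 .
\end{equation}
Moreover, for every closed surface $\Sigma\subset M$ and Lipschitz function $f$ on
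$\Sigma$,
\begin{equation}\label{MS}
|\vec H_e|_e\leq C_0Vq,\qquad
\|f\|_{L^2(\Sigma)}\leq C_0\int_\Sigma(|\nabla^\Sigma f|+q|f|),
\end{equation}
where $\vec H_e$ is the mean curvature vector of $\Sigma$ in $\RR^4$.
\end{lemma}

\begin{proof}
We multiply $\Delta\log V\geq w/V$ by $f^2$, integrate by parts and use
$|\nabla\log V|^2\leq2w/V$. This gives the first inequality.

Let $S\subset M$ have dimension $m\in\{2,3\}$ and mean curvature vector $\vec H$ in
$\HH^4$. The Euclidean metric is $V^{-2}$ times the hyperbolic one, so
\[
|\vec H_e|_e=V\,\big|\vec H+m\big(\nabla\log V+(1-w/V)\nu\big)^\perp\big| .
\]
For $S=M$ we have $\vec H=-3\nu$, and $|\vec H_e|_e=3w$. For $S=\Sigma$ with unit
normal $n$ in $M$ we have $\vec H=-H_\Sigma n-(2-\Phi(n,n))\nu$, and
$|\vec H_e|_e\leq CVq$. The Michael-Simon inequality \cite{MS} states that
$\|\varphi\|_{m/(m-1)}\leq C\int_S(|\nabla\varphi|+|\vec H||\varphi|)$ for compactly
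supported $\varphi$, all quantities being Euclidean. For $\varphi=V^{m-1}f$ it reads,
in the metric $g$,
\[
\|f\|_{L^{m/(m-1)}(S)}\leq C\int_S|\nabla^Sf|
+\big(|\nabla\log V|+V^{-1}|\vec H_e|_e\big)|f| .
\]
The case $m=2$ is \eqref{MS}. For $m=3$ we replace $f$ by $f^4$ and obtain
$\|f\|_6\leq C(\|\nabla f\|_2+\|(w/V)^{1/2}f\|_2)$, which completes \eqref{HS}.
\end{proof}

From here until the end of Lemma \ref{graph}, $M$ is of finite type and finite index.
It is noncompact, because otherwise \eqref{id1} would make every $V_\xi$ constant. It is
stable outside a compact set by the argument of \cite{FC}. Furthermore,
\begin{equation}\label{bdd}
\sup_M|A|<\infty .
\end{equation}
Indeed, suppose that $|A|(p_i)\to\infty$. Then $B_1(p_i)$ is stable for large $i$.
Rescaling at a maximum point of $|A|\operatorname{dist}(\cdot,\partial B_1(p_i))$
produces, in the usual way, a complete, two-sided, stable minimal immersion into
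$\RR^4$ which is not flat. This is impossible by \cite{CL}. By \eqref{bdd}, the Ricci
curvature of $M$ is bounded, and balls of any fixed radius have volume bounded from
below.

We fix a connected compact smooth domain $M_0$ such that $M\setminus M_0$ is stable,
$H_1(M_0;\RR)\to H_1(M;\RR)$ is onto, and each component of $M\setminus M_0$ contains
exactly one end. Let $E$ be the closure of one component. Constants $C$ may depend on
$M$ and $E$, but not on the parameters $s$ and $\sigma$ below.

\begin{lemma}\label{green}
There is a harmonic function $G:E\to(0,1]$ with $G=1$ on $\partial E$,$|\nabla G|\leq CG$, and $G\to0$ at infinity. For each regular value $t\in(0,1)$ the
surface $\Sigma_t=\{G=t\}$ is connected, and $c_0=\int_{\Sigma_t}|\nabla G|>0$ is
independent of $t$. The bands $E_s=\{s\leq G\leq2s\}$ satisfy
\begin{equation}\label{vol}
|E_s|\leq Cs^{-3}\quad\text{for }0<s\leq\tfrac14 .
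\end{equation}
\end{lemma}

\begin{proof}
On an exhaustion of $E$, take the harmonic functions equal to $1$ on $\partial E$ and
to $0$ on the outer boundary. Their energies decrease, so they are bounded in $L^6$ by
\eqref{HS}. They increase to a positive harmonic function $G\in L^6(E)$. The Cheng-Yau
estimate \cite{CY} gives $|\nabla G|\leq CG$. With $G\in L^6$ and the lower volume
bound, this implies $G\to0$. The flux $c_0$ is constant by the divergence theorem.

By the maximum principle, $\{G<t\}$ has no bounded component. It is therefore
connected, since $E$ contains one end. Likewise every component of $\{G>t\}$ meets
$\partial E\subset M_0$, so $M\setminus\{G\leq t\}$ is connected. If $\Sigma_t$ were
disconnected, some loop would cross one of its components exactly once. The intersection
number with this component would be a nonzero functional on $H_1(M;\RR)$ that vanishes
on loops in $M_0$, contrary to the choice of $M_0$.

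The function $f=\min\{G,s,2s(1-G)\}$ equals $s$ on $E_s$, and its energy is at most
$2c_0s$ by the coarea formula. Applying \eqref{HS} to $(f-\varepsilon)_+$ and letting
$\varepsilon\to0$ gives \eqref{vol}.
\end{proof}

Let $Q=|\nabla^2G|^2/|\nabla G|$, with $Q=0$ at critical points. We recall the level set
inequality in the harmonic case. It holds for a harmonic function on any compact
oriented 3-manifold bounded by two of its regular level sets.

\begin{proposition}[\cite{Stern,HKK,HKKZ}; see also {\cite[Proposition 2.2]{CCP}}]
\label{stern}
Let $\beta(t)=\int_{\Sigma_t}\langle\nabla|\nabla G|,\nabla G/|\nabla G|\rangle$. For
regular values $t_1<t_2$,
\[
\int_{\{t_1<G<t_2\}}(Q+R_g|\nabla G|)\leq2\beta(t_2)-2\beta(t_1)
+4\pi\int_{t_1}^{t_2}\chi(\Sigma_t)\,dt .
\]
\end{proposition}

We now derive the spectral version that we need, localized to the band $E_s$.

\begin{proposition}\label{spectral}
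For $0<s\leq\frac14$ there is $f\in W^{1,2}$, compactly supported in the interior of
$E$, such that
\begin{equation}\label{key}
9f^2\geq|\nabla G|\ \text{ on }E_s,\qquad\int_E|\nabla f|^2+\int_{E_s}Q\leq Cs .
\end{equation}
Consequently, with $C$ independent of $\xi$,
\begin{gather}
\int_{E_s}|\nabla G|^3\leq Cs^3,\qquad
\int_{E_s}\Big(|\Phi|^2+\frac wV\Big)|\nabla G|\leq Cs,\label{band}\\
\frac1s\int_s^{2s}\Big(s^2|\Sigma_t|+\int_{\Sigma_t}q^2\Big)dt\leq C.\label{levels}
\end{gather}
\end{proposition}

\begin{proof}
Let $\theta=|\nabla G|^{1/2}$. Proposition \ref{stern} shows that $Q$ is locally
integrable. Approximating $\theta$ by $(|\nabla G|^2+\varepsilon)^{1/4}$, we see that
$\theta\in W^{1,2}_{\rm loc}$. The refined Kato inequality
$|\nabla^2G|^2\geq\frac32|\nabla|\nabla G||^2$ gives $Q\geq6|\nabla\theta|^2$ almost
everywhere.

Let $\eta$ be a Lipschitz function with compact support in $(0,1)$ and
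$0\leq\eta\leq1$. Set $\zeta_0(t)=s/(s+t)$ and $\zeta=\eta\zeta_0$, and use the same
letters for their compositions with $G$. We have $\int_0^1\zeta^2dt\leq s$,
$R_g=-|\Phi|^2$ by the Gauss equation, and $\chi(\Sigma_t)\leq2$ by Lemma \ref{green}.
Proposition \ref{stern} is a lower bound for the distributional derivative of $\beta$.
Testing it with $\zeta^2$ and using the coarea formula, we get
\begin{equation}\label{tested}
\int_E\zeta^2Q+2\langle\nabla\zeta^2,\nabla\theta^2\rangle-|\Phi|^2\zeta^2\theta^2
\leq8\pi s .
\end{equation}
Put $f=\zeta\theta$, $Z=\theta\nabla\zeta$ and $P=\zeta^2(Q-6|\nabla\theta|^2)\geq0$.
Then $\zeta\nabla\theta=\nabla f-Z$. We apply \eqref{stab} to $f$ in the last term of
\eqref{tested} and obtain
\begin{equation}\label{five}
\int_EP+5|\nabla f|^2-4\langle\nabla f,Z\rangle-2|Z|^2\leq8\pi s .
\end{equation}
Here $5=6-2\gamma$ for $\gamma=\frac12$.

Write $Z=Z_0+Z_1$ with $Z_0=f\nabla\log\zeta_0$ and $Z_1=\theta\zeta_0\nabla\eta$. Since
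$\Delta\log\zeta_0=|\nabla\log\zeta_0|^2$, integration by parts gives
\[
-4\int_E\langle\nabla f,Z_0\rangle=2\int_E|Z_0|^2,\quad\text{and hence}\quad
\int_E|Z_0|^2\leq4\int_E|\nabla f|^2 .
\]
We also have $4\langle\nabla f,Z_1\rangle\leq|\nabla f|^2+4|Z_1|^2$ and
$2|Z|^2\leq\frac52|Z_0|^2+10|Z_1|^2$. Thus \eqref{five} yields
\[
\int_EP+2|\nabla f|^2\leq8\pi s+14\int_E|Z_1|^2 .
\]
Take $\eta$ to be $1$ on $[\varepsilon,\frac12]$, zero outside
$[\varepsilon^2,\frac34]$, affine in $t$ on $[\frac12,\frac34]$, and affine in $\log t$
on $[\varepsilon^2,\varepsilon]$. By Lemma \ref{green},
$\int_{\Sigma_t}|\nabla G|^2\leq Ct$. Therefore
\[
\int_E|Z_1|^2\leq C\int_0^1\zeta_0^2\,\eta'^2\,t\,dt
\leq Cs^2+\frac C{\log(1/\varepsilon)}\leq Cs
\]
for $\varepsilon<s$ small enough. As $\zeta\geq\frac13$ on $E_s$ and
$\zeta^2Q=P+6|\nabla f-Z|^2$, this proves \eqref{key}.

Inserting $f$ into \eqref{HS} and \eqref{stab} gives \eqref{band}. By H\"older's
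inequality and \eqref{vol}, $\int_{E_s}|\nabla G|\leq Cs^{-1}$. On regular level sets
$H_{\Sigma_t}^2|\nabla G|\leq Q$, because $G$ is harmonic. Now \eqref{levels} follows
from the coarea formula.
\end{proof}

\begin{remark}\label{rem hong}
The same argument recovers the theorem of \cite{Hong} for $H>3$. In that case
$R_g\geq-|\Phi|^2$, where $\Phi$ is the traceless part of $A$, and stability gives
$\int f^2\leq C\int|\nabla f|^2$ on $E$ in addition to \eqref{stab}. So $G$ exists, now
in $L^2$, and \eqref{key} holds with the same proof. Then
$c_0s=\int_{E_s}|\nabla G|^2\leq Cs\int f^2\leq Cs^2$, which is false for small $s$.
\end{remark}

\section{The oscillation estimate and the limit point of an end}\label{sec osc}

The goal of this section is to find a null vector $\xi$ for which $w_\xi$ decays along
$E$. The first step is an inequality of Brezis-Wainger type (cf. \cite{BW}) on the level
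sets. It is the second place where their connectedness matters.

\begin{lemma}\label{osc}
Let $\Sigma\subset M$ be a closed connected surface with $\int_\Sigma q_\xi^2\leq\Lambda$
for some $\xi$. If $h\in C^\infty(\Sigma)$ and $|\nabla^\Sigma h|\leq L$, then
\[
\osc_\Sigma h\leq C(\Lambda)\Big(1+\|\nabla^\Sigma h\|_{L^2(\Sigma)}
\sqrt{\log_+(L^2|\Sigma|)}\Big).
\]
\end{lemma}

\begin{proof}
We divide $[\min h,\max h]$ into at most $1+4C_0^2\Lambda$ intervals such that the
integral of $q^2$ over the preimage of the interior of each is at most $(2C_0)^{-2}$.
Let $(m-\ell,m+\ell)$ be one of these interiors. It is enough to bound $\ell$.

For $f$ supported in $\{|h-m|<\ell\}$, \eqref{MS} and the Cauchy-Schwarz inequality give
$\|f\|_2\leq2C_0\|\nabla^\Sigma f\|_1$. For $0<\tau<\ell$, let $a(\tau)$ be the area of
$\{|h-m|<\tau\}$. It is positive since $\Sigma$ is connected. Let $l(\tau)$ be the
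length of $\{|h-m|=\tau\}$, and $d(\tau)$ the integral of $|\nabla^\Sigma h|$ over this
curve. For almost every $\tau$ we then have $a^{1/2}\leq2C_0l$, and the coarea formula
gives $l\leq La'$ and $l^2\leq d\,a'$. Hence
\[
1\leq4C_0L\,(a^{1/2})'\qquad\text{and}\qquad1\leq2C_0\big(d\,(\log a)'\big)^{1/2}.
\]
We integrate the first inequality over $\{a\leq L^{-2}\}$ and the second over
$\{a>L^{-2}\}$. As $a$ is nondecreasing and
$\int_0^\ell d\leq\|\nabla^\Sigma h\|_2^2$, we get
$\ell\leq4C_0+2C_0\|\nabla^\Sigma h\|_2\sqrt{\log_+(L^2|\Sigma|)}$.
\end{proof}

Fix $o\in\HH^4$, and let $\mathcal S$ be the compact set of future null vectors with
$\langle o,\xi\rangle=-1$. By \eqref{id2}, $V_\xi^{-1/2}$ is positive and superharmonic,
so the maximum principle gives
\begin{equation}\label{crude}
V_\xi\leq CG^{-2}\quad\text{on }E\text{ for all }\xi\in\mathcal S .
\end{equation}
At each scale, one choice of $\xi$ does much better.

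\begin{lemma}\label{slow}
For each $0<s\leq\frac14$ there is $\xi_s\in\mathcal S$ with
$V_{\xi_s}\leq Cs^{-3/2}$ on $\{G\geq s\}$.
\end{lemma}

\begin{proof}
Fix $\xi_0\in\mathcal S$ and coordinates adapted to it with $o=(0,1)$. By
\eqref{levels} there is a regular value $t\in(s/2,s)$ such that $\Sigma=\Sigma_t$
satisfies $|\Sigma|\leq Cs^{-2}$ and $\int_\Sigma q_{\xi_0}^2\leq C$. The functions
$V_\xi$, $\xi\in\mathcal S$, are subharmonic and uniformly bounded on $\partial E$. So
it suffices to obtain the bound on $\Sigma$.

Let $\lambda=\max_\Sigma V_{\xi_0}$. If $\lambda\leq1/s$, we take $\xi_s=\xi_0$. Suppose
that $\lambda>1/s$. The function $h=\log V_{\xi_0}$ satisfies
$|\nabla h|^2\leq\min\{1,2q_{\xi_0}^2\}$. By Lemma \ref{osc},
\[
\frac1\lambda\leq z\leq\frac\kappa\lambda\ \text{ on }\Sigma,\qquad\text{where }
\kappa=\exp\big(C\sqrt{\log(1/s)}\big).
\]
By Topping's inequality \cite{Top}, the diameter of a closed connected surface immersed
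in Euclidean space is at most an absolute constant times the integral of the length of
its mean curvature vector. With \eqref{MS} and $dA_e=z^2dA$, this gives
\[
\operatorname{diam}_eX(\Sigma)\leq C\int_\Sigma z\,q_{\xi_0}
\leq\frac{C\kappa}{\lambda s}.
\]
Let $y\in\RR^3$ be the $x$-coordinate of a point of $X(\Sigma)$, and let
$\xi_s\in\mathcal S$ represent the boundary point $(y,0)$. Then on $\Sigma$
\[
V_{\xi_s}=\frac{|x-y|^2+z^2}{(1+|y|^2)\,z}
\leq\frac{C\kappa^2}{\lambda s^2}\leq\frac{C\kappa^2}s\leq Cs^{-3/2}.\qedhere
\]
\end{proof}

Next we use stability to turn slow growth into decay. The test function $w^{1/4}$ is an
analog of the power of the gradient used by Schoen and Yau \cite{SY} for conformally
flat manifolds, and the weights are chosen as in Agmon's decay estimates.

\begin{proposition}\label{decay}
There is $\xi\in\mathcal S$ such that
\begin{equation}\label{wdecay}
\int_{E_s}w_\xi^{3/2}\leq Cs^{12/5}\quad\text{for }0<s\leq\tfrac18 .
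\end{equation}
\end{proposition}

\begin{proof}
Let $\xi\in\mathcal S$ be arbitrary for the moment, and let
$\psi=(w+\varepsilon)^{1/4}$ with $\varepsilon>0$. By \eqref{id3},
$\Delta\psi\geq-\frac18|\Phi|^2\psi$. For Lipschitz $f$ with compact support in the
interior of $E$, it follows from \eqref{stab} that
\[
\int|\nabla(f\psi)|^2=\int\psi^2|\nabla f|^2-\int f^2\psi\Delta\psi
\leq\int\psi^2|\nabla f|^2+\tfrac18\int|\nabla(f\psi)|^2 .
\]
Since $\Delta\log G=-|\nabla\log G|^2$, we have the Hardy inequality
$\frac14\int|\nabla\log G|^2\varphi^2\leq\int|\nabla\varphi|^2$. We apply it, as well as
\eqref{HS}, to $\varphi=f\psi$ and let $\varepsilon\to0$. This gives
\begin{align}
\tfrac7{32}\int f^2w^{\frac12}|\nabla\log G|^2&\leq\int w^{\frac12}|\nabla f|^2,
\label{c1}\\
\Big(\int f^6w^{\frac32}\Big)^{\frac13}&\leq C\int w^{\frac12}|\nabla f|^2.\label{c2}
\end{align}

Now let $\xi=\xi_s$. By Lemma \ref{slow} and \eqref{band},
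\begin{equation}\label{outer}
\int_{E_s}w^{\frac12}|\nabla G|^2\leq Cs^{-\frac34}
\Big(\int_{E_s}\frac wV|\nabla G|\Big)^{\frac12}
\Big(\int_{E_s}|\nabla G|^3\Big)^{\frac12}\leq Cs^{\frac54}.
\end{equation}
For $2s<\sigma<\frac12$ we use in \eqref{c1} the function
\[
f=\eta(G)\min\{G^{-2/5},\,\sigma^{-4/5}G^{2/5}\},
\]
where $\eta$ is $1$ on $[2s,\frac12]$, zero outside $[s,\frac34]$, and affine in between.
On $\{2s<G<\frac12\}$ we have $|\nabla f|^2=\frac4{25}f^2|\nabla\log G|^2$ almost
everywhere. This part of the right side can be absorbed, because
$\frac4{25}<\frac7{32}$. The part over $\{G\geq\frac12\}$ is bounded uniformly for
$\xi\in\mathcal S$. On $E_s$ we have
$|\nabla f|^2\leq C\sigma^{-8/5}s^{-6/5}|\nabla G|^2$. Hence \eqref{outer} gives
\[
\int_{\{\sigma\leq G\leq1/2\}}G^{-\frac{14}5}\,w_{\xi_s}^{\frac12}\,|\nabla G|^2
\leq C+C\sigma^{-\frac85}s^{\frac1{20}} .
\]
Choose $s_i\to0$ such that $\xi_{s_i}$ converges to some $\xi\in\mathcal S$. Letting
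$i\to\infty$ and then $\sigma\to0$, we obtain
\[
\int_{\{G\leq1/2\}}G^{-\frac{14}5}\,w_\xi^{\frac12}\,|\nabla G|^2<\infty .
\]
Finally, take in \eqref{c2} a function of $G$ which is $1$ on $E_s$, vanishes outside
$\{s/2\leq G\leq4s\}$, and has $|\nabla f|\leq2|\nabla G|/s$. The right side is then at
most $Cs^{4/5}$, which proves \eqref{wdecay}.
\end{proof}

\section{Horospherical ends and the Bernstein theorem}\label{sec main}

We fix the vector $\xi$ of Proposition \ref{decay} and write $V=V_\xi$, $w=w_\xi$. Two
lemmas convert \eqref{wdecay} into the asymptotics \eqref{asymp}, after which we prove
the theorems.

\begin{lemma}\label{limit}
The function $V$ has a finite positive limit at infinity in $E$, and $w\leq CG^{10/3}$.
\end{lemma}

\begin{proof}
By H\"older's inequality, \eqref{wdecay}, \eqref{band} and \eqref{vol},
\begin{equation}\label{holder}
\int_{E_s}w|\nabla G|\leq Cs^{13/5},\qquad
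\int_{E_s}w^{\frac12}|\nabla G|\leq Cs^{4/5}.
\end{equation}
Let $s_j=2^{-j}$, $j\geq3$. By \eqref{levels} and the first of these bounds, there are
regular values $t_j\in(s_j,2s_j)$ such that $S_j=\Sigma_{t_j}$ satisfies
\begin{equation}\label{good}
|S_j|\leq Cs_j^{-2},\qquad\int_{S_j}q^2\leq C,\qquad\int_{S_j}w\leq Cs_j^{8/5}.
\end{equation}
We have $|\nabla V^{1/2}|^2\leq w/2\leq V\leq CG^{-2}$ by \eqref{id1} and \eqref{crude}.
Lemma \ref{osc} with $h=s_j^{-4/5}V^{1/2}$ and $L=Cs_j^{-9/5}$ therefore gives
\[
\osc_{S_j}V^{1/2}\leq Cs_j^{4/5}\sqrt j\to0 .
\]
Consider the averages $\mu_j=c_0^{-1}\int_{S_j}V^{1/2}|\nabla G|$. The divergence theorem
for $V^{1/2}\nabla G$ and the second bound in \eqref{holder} give
$|\mu_{j+1}-\mu_j|\leq Cs_j^{4/5}$. So there is $\mu\in[0,\infty)$ with
$\sup_{S_j}|V^{1/2}-\mu|\to0$. Since $V^{-1/2}$ is superharmonic, we have
$V^{-1/2}\geq(1-G)\min_{S_j}V^{-1/2}$ on $\{G\geq t_j\}$. Evaluating at a fixed interior
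point shows that $\mu>0$.

Next we show that $w/V\to0$. We integrate the second formula of \eqref{id2} and use
$|\nabla V^{-1/2}|\leq V^{-1}w^{1/2}$, $\mu>0$ and \eqref{good}. This gives
\[
\int_{\{G\geq t_j\}}V^{-\frac52}w^2\leq C+C\int_{S_j}w^{\frac12}\leq Cs_j^{-1/5}.
\]
As $E_{s_j}\subset\{G\geq t_{j+1}\}$, we may combine this with \eqref{wdecay} to get
\[
\int_{E_{s_j}}\Big(\frac wV\Big)^{\frac{15}8}
\leq\Big(\int_{E_{s_j}}V^{-\frac52}w^2\Big)^{\frac34}
\Big(\int_{E_{s_j}}w^{\frac32}\Big)^{\frac14}\leq Cs_j^{9/20}.
\]
Thus $w/V\in L^{15/8}(E)$. By \eqref{id1} and \eqref{bdd},
$|\nabla(w/V)|\leq|\Phi|+2\leq C$. The lower bound on the volume of balls now implies
that $w/V\to0$ at infinity.

Consequently $w\leq V/8$ outside a compact subset of $E$. There both $V$ and $V^{-1}$
are subharmonic, by \eqref{id1} and \eqref{id2}. The maximum principle between $S_j$
and $S_{j+1}$ gives $V\to\mu^2$, and hence $w\to0$. In the same region, \eqref{id3}
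shows that $w^{3/10}$ is subharmonic wherever it is positive. Comparison with $G$ gives
$w^{3/10}\leq CG$.
\end{proof}

\begin{lemma}\label{graph}
The end $E$ is horospherical.
\end{lemma}

\begin{proof}
We use coordinates adapted to $\xi$, and let $\pi:E\to\RR^3$ be the $x$-component of
$X$. By Lemma \ref{limit}, $z$ tends to some $v_\infty>0$ and the Euclidean normal tends
to the downward vertical. So on $E'=\{G\leq t\}$, for a small regular value $t$, the map
$\pi$ is a local diffeomorphism and $\pi^*|dx|^2$ is uniformly equivalent to $g$. By
completeness, paths in $\RR^3$ can be lifted until the lift meets $\partial E'$.

Lifting long segments from points far from $\partial E'$ shows that $\pi(E')$ is
unbounded. Choose $\rho_0$ with $\pi(\partial E')\subset\{|x|<\rho_0\}$. Then
$\pi|_{E'}$ is a covering over the simply connected set $\{|x|\geq\rho_0\}$, with at
least one sheet. A sheet is closed and noncompact, and has compact boundary. Since $E$
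contains only one end, the complement of the sheet in $E$ is bounded. Thus the end is a
graph $z=v(x)$, $|x|\geq\rho_0$, with $v\to v_\infty$.

Let $W=(1+|Dv|^2)^{1/2}$, so that $w/V=1-1/W$. Applying \eqref{crude} to the null vector
which represents the boundary point $(0,0)$ gives $G\leq C/|x|$. By Lemma \ref{limit},
$|Dv|=O(|x|^{-5/3})$, and so $v-v_\infty=O(|x|^{-2/3})$. The CMC-1 equation
$\dv(Dv/W)=3(1-1/W)/v$ can be written as
\[
\Big(\delta_{ij}-\frac{D_ivD_jv}{W^2}\Big)D_{ij}v=\frac{3\,Dv}{v(1+W)}\cdot Dv .
\]
We regard this as a linear equation for $v-v_\infty$. Its leading coefficients tend to
$\delta_{ij}$ and its first order coefficient is $O(|x|^{-5/3})$. The interior
$W^{2,p}$ and Schauder estimates on balls of radius $|x|/2$ give
$|D^2v|=O(|x|^{-8/3})$. Hence the Euclidean Laplacian of $v$ is $O(|x|^{-10/3})$.
Comparison with multiples of $|x|^{-1}-|x|^{-4/3}$, whose Laplacian is
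$-\frac49|x|^{-10/3}$, gives $v-v_\infty=O(|x|^{-1})$. Applying the interior estimates
once more yields \eqref{asymp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ends}]
Lemma \ref{graph} shows that (a) implies (b). On a horospherical end
$|\Phi|\leq C|D^2v|=O(|x|^{-3})$, so (b) implies (c). Under the Sobolev inequality in
\eqref{HS}, the number of negative eigenvalues of $-\Delta-p$, for $p\geq0$, is at most
$C\int_Mp^{3/2}$; see \cite{LS}. With $p=|\Phi|^2$, this shows that (c) implies (a).
\end{proof}

To prove the main theorem we combine these asymptotics with a flux formula of the kind
used in \cite{KKMS}.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{graph}, $M$ is the union of a compact set and one graph satisfying
\eqref{asymp}, on which $\nu$ points downward. Let $M_\rho$ be the compact domain bounded
by the part of the graph over $\{|x|=\rho\}$, and let $n$ be its outward conormal.

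The field $Y=x\cdot\partial_x+z\partial_z$ is Killing, so
$\dv Y^\top=3\langle Y,-\nu\rangle$ on $M$. Let
$\alpha=\iota_Y(dx^1\wedge dx^2\wedge dx^3)$. Then
\[
3\,\iota_Y(z^{-4}dz\wedge dx^1\wedge dx^2\wedge dx^3)=d(z^{-3}\alpha).
\]
We pull this identity back by $X$ and apply Stokes' theorem on $M_\rho$ to obtain
\[
\int_{\partial M_\rho}\langle Y,n\rangle=3\int_{M_\rho}\langle Y,-\nu\rangle
=\int_{|x|=\rho}v^{-3}\rho\,dS .
\]
On the graph, the volume form is $v^{-3}W\,dx$, and the radial component of
$\pi_*Y^\top$ is $\rho+(v-\rho v_\rho)v_\rho/W^2$. Therefore
\[
\int_{|x|=\rho}v^{-3}\Big(\rho(W-1)+\frac{(v-\rho v_\rho)v_\rho}W\Big)dS=0 .
\]
By \eqref{asymp}, this says that $\int_{|x|=\rho}v_\rho\,dS=O(\rho^{-1})$. On the other
hand $V^{-1/2}=z^{1/2}$, so \eqref{id2} and \eqref{asymp} give
\[
\tfrac34\int_{M_\rho}V^{-\frac52}w^2=-\int_{\partial M_\rho}\partial_nz^{\frac12}
=-\tfrac12v_\infty^{-\frac32}\int_{|x|=\rho}v_\rho\,dS+O(\rho^{-1})=O(\rho^{-1}).
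\]
Letting $\rho\to\infty$, we find that $w=0$ on $M$. By \eqref{id1}, $V$ is constant. So
$X$ is a local isometry from the complete manifold $M$ to a horosphere. It is then a
covering of a simply connected space, and hence a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Theorem \ref{ends} all ends are horospherical. Let $Y$ generate a group of rotations
which fixes their limit points, and let $J=\langle Y,\nu\rangle$. Then
$\Delta J+|\Phi|^2J=0$. In the coordinates of each end, $Y$ preserves $z$ and rotates
$\RR^3$ about a line. Hence $J=Y\cdot Dv/(vW)=O(|x|^{-1})$ there. Moreover $J$ has a zero,
namely at a maximum of $v$ on a large circular orbit of $Y$.

By stability and \cite{FCS}, there is $u>0$ on $M$ with $\Delta u+|\Phi|^2u=0$. Then
$\dv(u^2\nabla(J/u))=0$, and testing with $f^2J/u$ gives
\[
\int_Mf^2u^2|\nabla(J/u)|^2\leq4\int_MJ^2|\nabla f|^2 .
\]
Let $f$ equal $1$ on the compact part and decrease to $0$ over $\rho\leq|x|\leq2\rho$ on
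each end, with $|\nabla f|\leq C/\rho$. The right side is $O(\rho^{-1})$, so $J/u$ is
constant. Since $J$ has a zero, $J=0$. Thus $Y$ is tangent to $M$ and induces a Killing
field of the complete manifold $M$. This field is complete, and $X(M)$ is invariant
under the flow of $Y$.

Suppose now that $M$ has two ends. If their limit points agreed, the above would apply
to the rotations about every line of $\RR^3$, and both graphs would be horizontal.
Integrating the second formula of \eqref{id2} would give $w=0$. Then $M$ would be a
horosphere, which has only one end. So the limit points are distinct, and every rotation
about the geodesic joining them preserves $X(M)$.
\end{proof}

\end{document}
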